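\documentclass[11pt]{article}
\usepackage[a4paper,vmargin=3cm,hmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs for Egalitarian Facility Location\\ via the Mean of the Facility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gomes, Klumper, Sch\"afer and Schl\"oter showed that, as the number of agents grows, a facility location mechanism in $\R^d$ that is strategyproof in expectation cannot approximate the egalitarian cost better than $1+\sqrt{d/(2(d+1))}$. We prove this theorem for every $d\ge1$ by one chain of four elementary inequalities, with no auxiliary lemmas. We keep their instance, but analyze it through the mean of the random facility. The argument needs no geometric median and no exchange of limit and expectation, and it extends to every norm.

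The same idea shortens the proof of their main technical result, a group-strategyproof $3/2$-approximation for agents on a circle. There it replaces the classification of deviations by a single choice of agent.
\end{abstract}

\section{Introduction}

In strategic facility location, $n$ agents report points of $\R^d$, and a mechanism responds with a possibly random location $Y$. Each agent wants her expected distance to $Y$ to be small. The designer wants the expected distance from $Y$ to the farthest agent to be small, and must ensure, without payments, that lying never helps.

On the line, the best ratio for randomized mechanisms is $3/2$, by work of Procaccia and Tennenholtz~\cite{PT}. In $\R^d$, the ratio $2-1/n$ is achievable~\cite{TYZ}. The main theorem of Gomes et al.~\cite[Theorem~3.1]{GKSS} is a lower bound of $1+\sqrt{d/(2(d+1))}$ as $n\to\infty$. They also study \emph{output augmentation}, where the facility may leave the set to which the agents are confined. Their principal result in that model is a group-strategyproof $3/2$-approximation for agents on a circle and a facility in the plane~\cite[Theorem~4.12]{GKSS}.

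\paragraph{Our Contributions.}
We give simpler, self-contained proofs of both theorems at full strength.

\medskip\noindent
\emph{(1) The lower bound (Theorem~\ref{thm:main}).}\quad
The proof in~\cite{GKSS} first identifies the geometric median of a regular simplex and averages over the vertices to find one with high cost. It then applies a lemma on deviations by clusters, and finally takes a limit of expectations along a sequence of profiles. Our proof is a single chain of inequalities about two fixed profiles. The instance and the incentive step are those of~\cite{GKSS}; what we simplify is the analysis around them. In particular, the requirement in~\cite[Remark~3.4]{GKSS} that the initial locations be equidistant from their geometric median disappears. Any finite set in any norm gives the lower bound $1+\text{radius}/\text{diameter}$.

\medskip\noindent
\emph{(2) The circle (Theorem~\ref{thm:circle}).}\quad
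Here the original proof is much longer, and so the saving is larger. It uses four trigonometric lemmas, one of which relies on the implicit function theorem and a discriminant estimate. These are followed by four lemmas on unilateral deviations and a case analysis for coalitions. For the same mechanism, we use one calculus-free monotonicity lemma and treat all coalitions at once.

\paragraph{Techniques.}
By convexity of the norm, an agent's expected distance to $Y$ is at least her distance to the mean $\E Y$. The mean is a single point, so it is no better a center than the center of the smallest enclosing ball. Hence \emph{the agent farthest from the mean pays at least the optimal radius}. In the lower bound, this tells us which agents to move. On the circle, it tells us which member of a coalition loses.

\paragraph{Related Work.}
The bound of~\cite{GKSS} improved on the planar bound $1.118$ of Balkanski et al.~\cite{BGS}.

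\emph{Later Lower Bounds.}
Stronger bounds are now known for large $d$ and for $d=2$. As $n\to\infty$, Hastings and Ivkov~\cite{HI} obtain $2-e^{-\Theta(\sqrt d)}$, Barak and Talgam-Cohen~\cite{BT} obtain $2-O(1/\sqrt d)$, and Nguyen et al.~\cite{NPS} obtain $2-O(\log d/d)$. The last two papers also reach $1.605$ in the plane. These proofs split a cluster in several rounds, as Alon et al.~\cite{AFPT} did on trees, and need an additional distance-amplification inequality to link the rounds. We do not recover their bounds.

\emph{Borrowed Ingredients.}
Moving co-located agents one at a time is a standard argument; see~\cite{LSWZ} and~\cite[Lemma~3.3]{GKSS}. Finite nets of the sphere appear in the finite-population bounds of~\cite{GKSS} and in~\cite{HI}. Passing to the mean is just Jensen's inequality, which~\cite{GKSS} already applies to one type of deviation on the circle. Our observation is that it can carry both proofs.

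\section{Preliminaries}

A mechanism $\mech$ maps each profile $\vec x\in\mathcal I^n$ to a random point $\mech(\vec x)$ of $\mathcal O$, where $\mathcal I\subseteq\mathcal O=\R^d$. The norm is Euclidean, except in Remark~\ref{rem:norms}. An agent located at $p$ has \emph{cost} $\E\|\mech(\vec x)-p\|$. We write
\[
\MC(\mech,\vec x)=\E\max_i\|\mech(\vec x)-x_i\|,
\qquad
\opt(\vec x)=\min_{y\in\mathcal O}\max_i\|y-x_i\|,
\]
and call $\mech$ \emph{$\rho$-approximate} if $\MC(\mech,\vec x)\le\rho\cdot\opt(\vec x)$ for all $\vec x$. Here $\rho$ is finite, so the output of such a mechanism always has a mean.

The mechanism is \emph{strategyproof in expectation} if
\begin{equation}\label{eq:sp}
\E\|\mech(\vec x)-x_i\|\le\E\|\mech(\vec x')-x_i\|
\end{equation}
whenever $\vec x$ and $\vec x'$ differ only in the report of agent $i$. It is \emph{strongly group-strategyproof in expectation} if no joint misreport lowers the cost of some member of the coalition without raising the cost of another. This implies group-strategyproofness, which only excludes misreports that help every member, and it implies~\eqref{eq:sp}.

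\section{Lower Bound in $\R^d$}

In this section $\mathcal I=\mathcal O=\R^d$. As in~\cite{GKSS}, the bound concerns large populations and makes no assumption of anonymity or invariance.

\begin{theorem}\label{thm:main}
For every $d\ge1$ and $\varepsilon>0$ there is an $n_0$ with the following property. If a mechanism for $n\ge n_0$ agents in $\R^d$ is strategyproof in expectation and $\rho$-approximate, then
\[
\rho\ \ge\ 1+\sqrt{\frac{d}{2(d+1)}}-\varepsilon .
\]
Consequently, a ratio that holds for all $n$ is at least $1+\sqrt{d/(2(d+1))}$.
\end{theorem}

\begin{proof}
Let $S$ be the vertex set of a regular simplex with unit edges, centered at the origin. Its vertices sum to zero and have norm $R=\sqrt{d/(2(d+1))}$.\footnote{For a vertex $v$ we have $d=\sum_{w\in S}\|v-w\|^2=2(d+1)R^2$.} Let $P$ be a finite set of unit vectors such that every unit vector is within $\varepsilon$ of $P$, and put $n_0=(d+1)|P|$.

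Let $\vec x$ place all agents on $S$, with at least $|P|$ on each vertex, and let $Y=\mech(\vec x)$. Since the vertices sum to zero, some $v\in S$ has $\langle v,\E Y\rangle\le0$. For each $p\in P$ in turn, move one agent from $v$ to $v+p$. Call the final profile $\vec x'$, and let $Y'=\mech(\vec x')$. Then
\begin{equation}\label{eq:chain}
R\ \le\ \|\E Y-v\|\ \le\ \E\|Y-v\|\ \le\ \E\|Y'-v\|\ \le\ \MC(\mech,\vec x')-1+\varepsilon .
\end{equation}
The first inequality holds by the choice of $v$, and the second by convexity. The third is~\eqref{eq:sp} applied to each move, since each mover starts at $v$. For the fourth, note that the point of the unit sphere around $v$ farthest from $Y'$ is at distance $\|Y'-v\|+1$ from $Y'$, and some report in $\vec x'$ is within $\varepsilon$ of that point.

All reports in $\vec x'$ are within distance $1$ of $v$. Thus $\MC(\mech,\vec x')\le\rho$, and~\eqref{eq:chain} gives $\rho\ge1+R-\varepsilon$.
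\end{proof}

\begin{remark}[Other norms]\label{rem:norms}
Only the first inequality in~\eqref{eq:chain} uses the simplex or the inner product. Take any norm on $\R^d$ and any finite set $S$ of diameter $1$, and let $v$ be a point of $S$ farthest from $\E Y$. The first inequality then holds with $R=\min_y\max_{w\in S}\|y-w\|$, by definition. So $\rho\ge1+R-\varepsilon$ whenever $n\ge|S||P|$.

For example, take the $\ell_1$-norm with $d+1$ a power of two. We use a set familiar from the study of Jung's constant (see~\cite{Dol}): the rows of a Sylvester--Hadamard matrix of order $d+1$, with the all-ones column deleted. These points of $\{\pm1\}^d$ have pairwise distance $d+1$. Each remaining column is balanced, so their average distance to any point is at least $d$. After rescaling, we obtain $\rho\ge2-\frac1{d+1}-\varepsilon$.
\end{remark}

\section{Circle Setting}

We turn to the case where $\mathcal I$ is the unit circle $S^1$ and $\mathcal O=\R^2$. This section is independent of the previous one.

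\begin{theorem}\label{thm:circle}
For any number of agents, the Chord-Midpoint Mechanism of~\cite{GKSS} is $3/2$-approximate and strongly group-strategyproof in expectation.
\end{theorem}

\subsection{The Chord-Midpoint Mechanism}

We recall the mechanism and, at the same time, attach to each profile a set $W\subseteq S^1$, a center $z$, a radius $r$ and a set of \emph{extreme} agents.

\begin{definition}[Chord-Midpoint Mechanism~\cite{GKSS}]\label{def:mech}
Suppose that the reports lie in an open semicircle. Let $W$ be the shortest arc containing them, with clockwise end $A$, counterclockwise end $B$ and length $2\theta<\pi$. The agents at $A$ and $B$ are extreme. Put
\[
z=\tfrac12(A+B),\qquad r=\tfrac12\|A-B\|=\sin\theta,\qquad c=\|z\|=\cos\theta .
\]
The mechanism returns $z$ with probability $\frac1{1+c}$, and each of $A$ and $B$ with probability $\frac{c}{2(1+c)}$.

If the reports lie in no open semicircle, the mechanism returns the origin. In this case we put $W=S^1$, $z=0$, $r=1$ and $c=0$, and all agents are extreme.
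\end{definition}

\begin{lemma}\label{lem:basic}
The following hold for every profile $\vec x$, where $Y=\mech(\vec x)$.
\begin{enumerate}
\item[(a)] $W=\{p\in S^1:\|p-z\|\le r\}$. Since $r^2=1-\|z\|^2$, the point $z$ determines $W$.
\item[(b)] For each $y\in\R^2$, some extreme agent $i$ has $\|x_i-y\|^2\ge r^2+\|y-z\|^2$.
\item[(c)] $\E Y=z$, and every extreme agent has cost $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) are immediate if $W=S^1$. Otherwise, let $t$ be the angle between $p\in S^1$ and $z$. Then $\|p-z\|^2-r^2=2c(\cos\theta-\cos t)$, which gives (a). For (c), the outputs $A$ and $B$ are equally likely, and an agent at either one pays $\frac1{1+c}\,r+\frac{c}{2(1+c)}\,2r=r$.

For (b), write $z$ as a convex combination $\sum_i w_ix_i$ of extreme reports. When $W=S^1$ this is possible because no line strictly separates the reports from the origin. Every extreme report is at distance $r$ from $z$, so $\sum_i w_i\|x_i-y\|^2=r^2+\|y-z\|^2$.
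\end{proof}

\subsection{Group-Strategyproofness and Approximation Ratio}

The output distribution depends only on $W$, so we may write $C_W(p)$ for the cost of an agent at $p$. We first show that enlarging $W$ helps nobody inside it. The idea is to express the cost through three quantities and let them vary independently.

\begin{lemma}\label{lem:monotone}
Let $W$ and $W'$ be the sets attached to two profiles. If $p\in W\subseteq W'$, then $C_W(p)\le C_{W'}(p)$.
\end{lemma}

\begin{proof}
We may assume $W\ne S^1$. Put $a=\frac12\|p-A\|$ and $b=\frac12\|p-B\|$. The vectors $\frac12(p-A)$ and $\frac12(p-B)$ sum to $p-z$. If both are nonzero, they form the inscribed angle $\pi-\theta$. Hence $\|p-z\|$ equals $D=\sqrt{a^2+b^2-2abc}$, and $C_W(p)$ equals
\[
f(a,b,c)\ =\ \frac{D+c(a+b)}{1+c}\ =\ a+b-\frac{2ab}{a+b+D}.
\]
The second form follows from $(a+b)^2-D^2=2ab(1+c)$, and is read as $0$ if $a=b=0$.

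Regard $f$ as a function of independent variables $a,b\ge0$ and $c\in[0,1]$. By the second form, $f$ is nonincreasing in $c$, because $D$ is. Next,
\[
D=\bigl\|\bigl(b-ac,\ a\sqrt{1-c^2}\bigr)\bigr\|,
\]
so $D+ca$ is convex in $a$ and never falls below $b$, its value at $a=0$. It is therefore nondecreasing in $a$. By the first form, $f$ is nondecreasing in $a$, and by symmetry also in $b$.

When the arc grows, up to length $\pi$, the values $a$ and $b$ do not decrease and $c$ does not increase. This proves the lemma if $W'\neq S^1$. If $W'=S^1$, grow $W$ to a closed semicircle. There $c=0$, and $f=\sqrt{a^2+b^2}=1=C_{W'}(p)$ by Thales' theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
\textbf{Approximation Ratio.}
Lemma~\ref{lem:basic}(b) gives $\opt(\vec x)\ge r$. By Lemma~\ref{lem:basic}(a) and the triangle inequality,
\[
\MC(\mech,\vec x)\le r+\E\|Y-z\|=r+\frac{c}{1+c}\,r\le\frac32\,r .
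\]

\textbf{Group-Strategyproofness.}
Let $\vec x$ be the true profile and $\vec x'$ the reported one, and mark the objects attached to $\vec x'$ with primes. If $W\subseteq W'$, then no agent gains, by Lemma~\ref{lem:monotone}.

Suppose that $W\not\subseteq W'$. Then $W'$ is an arc shorter than $\pi$, and $z'\ne z$ by Lemma~\ref{lem:basic}(a). An arc shorter than $\pi$ that contains all extreme reports of $\vec x$ contains $W$. So one of these reports lies outside $W'$, that is, at distance more than $r'$ from $z'$.

Let $i$ be the extreme agent of $\vec x$ whose true location is farthest from $z'$. Then $x_i\notin W'$, whereas $x_i'\in W'$. So $i$ misreported, and belongs to the coalition. By convexity and Lemma~\ref{lem:basic}(b) and (c),
\[
\E\|Y'-x_i\|\ \ge\ \|z'-x_i\|\ >\ r\ =\ \E\|Y-x_i\| .
\]
Thus a member of the coalition is strictly worse off.
\end{proof}

\section{Conclusion and Future Directions}

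Both proofs rest on finding an agent who is far from the mean of the facility. In Euclidean space, Jung's theorem says that the regular simplex maximizes the ratio of radius to diameter, as noted in~\cite{GKSS}. No other choice of $S$ in Remark~\ref{rem:norms} therefore improves Theorem~\ref{thm:main}. For the $\ell_1$-norm, by contrast, one round of deviations already gives bounds tending to $2$. It would be interesting to find an equally short proof of the Euclidean bounds in~\cite{BT,HI,NPS}. To our knowledge, the question of~\cite{HI} whether the optimal ratio tends to $2$ with $n$ in each fixed dimension $d\ge2$ is still open.

\end{document}
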